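\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\title{CRITICAL FIELD AND IONIZATION TIME OF A RELATIVISTIC HYDROGEN-LIKE ATOM AT HIGH FREQUENCY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The classical one-dimensional relativistic hydrogen-like atom is studied in a monochromatic field whose frequency is much higher than the orbital one. The exact map between collisions with the nucleus is constructed, with error bounds. The critical field is proved to lie between two explicit values that differ by $1.32\%$. Below the first no trajectory ever ionizes, and above the second a set of positive measure does. In a range of strong fields the limit distribution of the ionization time is derived without assuming random phases. Relativity enters through one function of $Z\alpha\omega$, and it slows the ionization.
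\end{abstract}

\section*{Introduction}

A highly excited atom in a monochromatic field can ionize through chaotic diffusion of its energy. The field at which this begins was first estimated from the overlap of resonances \cite{Ch,DKS}. Matrasulov \cite{M} applied this criterion to the relativistic atom. He estimated the critical field, the diffusion coefficient and the ionization time, and concluded that relativity makes ionization easier.

A sharper high-frequency estimate comes from the Kepler map, introduced for comets \cite{Pe} and for the nonrelativistic atom \cite{GK,CGS,KV}. One computes the energy change per revolution to first order, replaces the resulting map locally by the standard map, and uses the chaos border of the latter. This gives a threshold of about $0.02\,k^{-1/3}$ times the Coulomb field, where $k$ is the ratio of the field frequency to the orbital one. Ionization times have been obtained from a Fokker--Planck equation, both for atoms \cite{KC} and for comets \cite{Ya}.

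These arguments are not proofs. They do not control the neglected terms over many revolutions. They do not show that a trajectory in the chaotic region reaches the continuum, and they take the randomness of the phases for granted. We know of no rigorous determination of either the threshold or the ionization time, even without relativity.

In this paper we obtain both from the exact equations of the one-dimensional model. We use the units $m_e=\hbar=c=1$ and write $\kappa=Z\alpha$. For a field $\epsilon\cos\omega t$ and an initial binding energy $\kappa^2/2n^2$, put
\[
k=\frac{\omega n^3}{\kappa^2},\qquad \epsilon_0=\frac{\epsilon n^4}{\kappa^3},\qquad \mu=(\kappa\omega)^{1/3}.
\]
Theorem 1 shows that for all large $k$
\begin{equation}\label{main}
0.9716\;\le\;6\pi F(\mu)\,k^{1/3}\,\frac{n^4\epsilon_{cr}}{\kappa^3}\;\le\;\frac{63}{64},
\end{equation}
where $F$ is an explicit, strictly decreasing function. Theorem 2 gives the limit law of the ionization time for $k^{1/2}\le\epsilon_0\ll k^{2/3}$. At $\mu=0$ the theorems prove the formulas predicted by the Kepler map and by the diffusion equation.

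Several ideas are taken from earlier work. Treschev \cite{Tr} used the standard map to determine the width of a stochastic layer near a hyperbolic separatrix. Our proof of Theorem 2 is a form of Dolgopyat's method of standard pairs, which was applied to the standard map with a large parameter in \cite{BDZ}. The oscillating coordinate used below is a relativistic version of the Kramers--Henneberger frame \cite{He}. The two numbers in \eqref{main} come from published computer-assisted theorems on the standard map \cite{FHL,MP}.

\section*{One-dimensional model}

The electron moves on $x>0$ with the Hamiltonian $\sqrt{1+p^2}-1-\kappa/x+\epsilon x\cos\omega t$. Measure time in units of $1/\omega$, momentum in $\mu$, length in $\mu/\omega$ and energy in $\mu^2$. Then
\begin{equation}\label{ham}
H=T(p)-\frac1x+fx\cos t,\qquad T(p)=\frac{p^2}{1+\sqrt{1+\mu^2p^2}},\qquad f=\epsilon_0k^{-4/3}.
\end{equation}
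The case $\mu=0$ is the nonrelativistic atom. We fix any $\mu_0$ and let $0\le\mu\le\mu_0$. All estimates are uniform in this range, and $f$ is always small.

At $x=0$ the electron is reflected, and its energy $E=T(p)-1/x$ is unchanged. A \emph{collision state} is a point $(t,E)$ of the cylinder, with $t$ taken modulo $2\pi$. The initial states form the circle
\[
\Gamma=\{E=-w_0\},\qquad w_0=\tfrac12k^{-2/3}.
\]
A trajectory \emph{ionizes} if it has a last collision, after which $x\to\infty$. The critical field $\epsilon_{cr}$ is the infimum of the fields for which some point of $\Gamma$ ionizes.

Let $v(s)$ be the velocity at time $s$ after a collision on the orbit with $f=0$ and $E=0$. Define
\begin{equation}\label{F}
a(t)=\int_0^\infty v(s)\cos(t+s)\,ds,\qquad F(\mu)=2\int_0^\infty v(s)\sin s\,ds .
\end{equation}
Then $a(-t)-a(t)=F\sin t$. For $\mu=0$ we have $v=(4/3s)^{1/3}$, so
\[
F(0)=\sqrt3\,(4/3)^{1/3}\,\Gamma(2/3)=2.5814\ldots
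\]

\begin{lemma}\label{kick}
$F$ is positive and strictly decreasing. Moreover
\[
F(\mu)=F(0)\Big(1-\frac{2\mu^3}{3\sqrt3}+o(\mu^3)\Big)\quad(\mu\to0),\qquad F(\mu)\sim\frac2\mu\quad(\mu\to\infty).
\]
\end{lemma}

\begin{proof}
On this orbit $v^2=(2x+\mu^2)/(x+\mu^2)^2$. Put $2x=\mu^2(u^2-1)$ with $u\ge1$. Then
\[
v=\mu^{-1}V(\sigma),\qquad V=\frac{2u}{u^2+1},\qquad \sigma=\frac{s}{\mu^3}=\frac{u^3+3u-4}{6}.
\]
Hence $\partial_\mu v=-\mu^{-2}\Psi$, where
\[
\Psi=V+3\sigma\frac{dV}{d\sigma}=\frac{8(u^2+u-1)}{(u^2+1)^3},\qquad
\frac{d\Psi}{du}=-\frac{8(u-1)(4u^2+9u+1)}{(u^2+1)^4}.
\]
Both $v$ and $\Psi$ decrease strictly to zero as $s$ grows, so their integrals against $\sin s$ are positive. Thus $F>0$ and $F'<0$.

We have $\Psi\le C\sigma^{-4/3}$, and $\Psi\sim8(6\sigma)^{-4/3}$ at infinity. Dominated convergence and $\int_0^\infty s^{-4/3}\sin s\,ds=\frac32\Gamma(\frac23)$ give $F'\sim-4\cdot6^{-1/3}\Gamma(\frac23)\mu^2$. This is the first expansion. The second follows from
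\[
F=\frac2\mu\Big(1+\int_0^\infty V'(\sigma)\cos(\mu^3\sigma)\,d\sigma\Big)
\]
and the Riemann--Lebesgue lemma.
\end{proof}

We now rewrite the equations of motion without approximation. The momentum $P=p+f\sin t$ obeys $\dot P=-x^{-2}$. It falls monotonically from $+\infty$ after a collision, so we can take it as the independent variable. Let
\[
\bar T(P)=\frac1{2\pi}\int_0^{2\pi}\big[T(P-f\sin t)-T(f\sin t)\big]dt ,
\]
and let $B(P,t)$ be the periodic function of zero mean that solves
\[
f\,\partial_tB=T'(P-f\sin t)-\bar T'(P).
\]
The function $T''$ is analytic and bounded in a strip around the real axis. We have $T\asymp P^2$ on $[0,1]$, while $T\ge cP$ and $T'\le2T/P$ for $P\ge1$. Also $\bar T=T(1+O(f^2))$ for $P\ge0$. On $[0,1]$ we have $\bar T'=T'(1+O(f^2))$ and $B=T''\cos t+O(f)$, and the last relation can be differentiated.

As the energy variable take $h=E$ for $P>1$. For $0\le P<1$ take
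\[
h=\bar T(P)-Y,\qquad Y=\frac1{x-fB}.
\]
Since $\frac{d}{dt}(x-fB)=\bar T'+f x^{-2}\partial_PB$, the equations become
\begin{equation}\label{sys}
\frac{dt}{dP}=-x^2,\qquad \frac{dh}{dP}=fG,\qquad h(1+)-h(1-)=fJ,
\end{equation}
where
\begin{align*}
P>1:\quad &x=\big[T(P-f\sin t)-h\big]^{-1}, &G&=x^2\,T'(P-f\sin t)\cos t,\\
P<1:\quad &x=Y^{-1}+fB, &G&=-\bar T'\,(2BY+fB^2Y^2)-Y^2\partial_PB,
\end{align*}
and $J=[T(1-f\sin t)-\bar T(1)]/f+BY^2/(1+fBY)$, evaluated at $P=1-$.

We allow complex $t$ with bounded imaginary part, and small complex $h$. Then $J=O(1)$ and
\begin{equation}\label{bounds}
x^2,\,G=O(P^{-2})\quad(P>1),\qquad G=O\big((P^2+|h|)^{3/2}\big)\quad(P<1).
\end{equation}
In particular \eqref{sys} is regular at $P=\infty$. Each collision state $(t_0,E_0)$ with small $E_0$ determines one solution, which depends analytically on it. Negative $P$ is covered by the time reversal $(t,P)\to(-t,-P)$, which leaves $x$, $E$ and $B$ unchanged.

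\begin{lemma}\label{first}
Let $f\le W$, with $W$ small. Suppose that the solution starting at $(t_0,E_0)$ has $|h|\le W$ and bounded $\im t$. Then at every $P\in[0,W^{1/5}]$ that it reaches,
\[
h(P)=E_0-fa(t_0)+O(fW^{4/5}).
\]
\end{lemma}

\begin{proof}
Let $\theta(P)=\int_P^\infty T^{-2}dP$. Mark by $\circ$ the values for $f=h=0$ and $t=t_0+\theta(P)$. For $P<1$ we have $G^\circ=-(T^2T'')'\cos t$. The function $J^\circ(P)=-T'\sin t+T^2T''\cos t$ tends to zero as $P\to0$, and it satisfies
\[
\frac{dJ^\circ}{dP}=T'T^{-2}\cos t-G^\circ .
\]
Therefore
\[
\int_0^\infty G^\circ dP+J^\circ(1)=\int_0^\infty T'T^{-2}\cos(t_0+\theta)\,dP=a(t_0).
\]

Let $P\ge W^{1/5}$ and $P_1=\min(P,1)$. Then $x=T^{-1}(1+O(WP_1^{-2}))$, so $t-t_0-\theta=O(WP_1^{-5})$. For $P<1$ we have $\partial_tG=O(P^3)$ and $\partial_hG=O(P)$, and setting $f=0$ changes $G$ by $O(fP^3)$. Hence $G-G^\circ=O(WP^{-2})$. The same bound holds for $P>1$, and $J-J^\circ(1)=O(W)$. These errors add up to $O(W^{4/5})$.

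On $[0,W^{1/5}]$ both $G$ and $G^\circ$ are $O(W^{3/5})$, which contributes $O(W^{4/5})$ again.
\end{proof}

For a collision state put $w^*=-E+fa(t)$.

\begin{lemma}\label{escape}
If $-3f\le w^*\le-f^{11/10}$, the electron goes to infinity without another collision.
\end{lemma}

\begin{proof}
By \eqref{bounds}, $|h|\le Cf$ as long as $P\ge0$. Lemma \ref{first} gives $h\ge\frac12f^{11/10}$ whenever $P\le(Cf)^{1/5}$. But $\bar T(P)-h=Y>0$. So $P$ decreases to a positive limit $P_\infty$, and no collision occurs. The mean of $\dot x=T'(P-f\sin t)$ over a period tends to $\bar T'(P_\infty)>0$, so $x\to\infty$.
\end{proof}

We label a returning trajectory by $w=-h(0)$, its binding energy at $P=0$. Define
\[
\tau(w)=2\int_0^\infty\frac{dP}{(\bar T+w)^2},\qquad \eta=|w|^{4/5}+f^{9/20}.
\]
The substitution $P=\sqrt{2w}\,q$ shows that, as $w,f\to0$,
\begin{equation}\label{tau}
\tau\sim2\pi(2w)^{-3/2},\qquad \tau'\sim-6\pi(2w)^{-5/2},\qquad \tau''=O(w^{-7/2}).
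\end{equation}
Also $|\tau'|$ decreases with $w$.

\begin{lemma}\label{half}
There is $w_1>0$ with the following property. Let
\[
|\im t_0|\le1,\qquad \tfrac12f^{11/10}\le\re w\le2w_1,\qquad |\im w|\le(\re w)^{5/2}.
\]
Then \eqref{sys} has a solution with $t(\infty)=t_0$ and $h(0)=-w$, for which
\[
h(\infty)=\cE(t_0,w)=-w+fa(t_0)+R(t_0,w),\qquad t(0)=t_0+\tfrac12\tau(w)+Q(t_0,w).
\]
The functions $R=O(f\eta)$ and $Q=O(\eta)$ are real analytic and $2\pi$-periodic in $t_0$. For real $t_0$ and $f^{11/10}\le w\le w_1$,
\begin{equation}\label{der}
\partial_tR=O(f\eta),\quad \partial_tQ=O(\eta),\quad \partial_wQ=O(\eta|\tau'|),\quad \partial_w\cE=-1+O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Write $t=t_0+\int_P^\infty(\bar T+w)^{-2}dP+\varphi$ and $h=-w+\psi$. The condition on $\im w$ keeps the imaginary part of the integral bounded. We seek a fixed point of
\[
\hat\varphi(P)=\int_P^\infty\big[x^2-(\bar T+w)^{-2}\big]dP,\qquad
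\hat\psi(P)=f\int_0^PG\,dP+fJ\,\mathbf 1_{P>1}.
\]
Put $\rho=\min(1,P^2+|w|)$. We work with pairs $(\varphi,\psi)$ that are continuous apart from a jump of $\psi$ at $P=1$, and use the norm
\[
\max\Big(\sup|\varphi|,\ \sup\frac{|\psi|}{C_1f\rho^2}\Big).
\]

On the unit ball, \eqref{bounds} gives $|\hat\psi|\le Cf\rho^2$. Here $C$ does not depend on $C_1$ once $f$ is small, and we choose $C_1=4C$. For $P<1$ we have $|Y|\asymp\rho$ and $x-(\bar T+w)^{-1}=O(f)$, so the integrand of $\hat\varphi$ is $O(f/\rho)$. For $P>1$ it is $O(fP^{-2})$. Hence
\[
\hat\varphi=O(f|w|^{-1/2})=O(f^{9/20}).
\]
The operator is holomorphic and sends the unit ball into the ball of radius $1/4$. By Cauchy's estimate it is a contraction of the ball of radius $1/2$. Its fixed point is analytic in the parameters, and $Q=\varphi(0)$. The bound on $R$ is Lemma \ref{first} with $W=|w|+C_1f$.

The first three bounds in \eqref{der} are Cauchy estimates. For the last one, use the identity
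\begin{equation}\label{PC}
p\,dx-H\,dt=d(xp)-x\,dP-E\,dt .
\end{equation}
It shows that the flow between sections $P=\mathrm{const}$ preserves $dE\wedge dt$ and $\oint E\,dt$. At $P=0$ we have $x=1/w+fB$ and $E=T(f\sin t)-1/x$, so $dE\wedge dt=-(1+fwB)^{-2}dw\wedge dt$. Comparison with $P=\infty$ gives
\[
\partial_w\cE=-\frac{1+\partial_tQ}{(1+fwB)^{2}}=-1+O(\eta).\qedhere
\]
\end{proof}

By \eqref{der}, a state with $2f^{11/10}\le w^*\le w_1/2$ has a unique \emph{outgoing label} $w^+=w^*+O(f\eta)$, defined by $E=\cE(t,w^+)$. We join this half of the trajectory at $P=0$ to a time-reversed half with the same label. The next collision state $(t',E')=\cR(t,E)$ is then given exactly by
\begin{equation}\label{map}
E=\cE(t,w),\qquad E'=\cE(-t',w),\qquad t'=t+\tau(w)+Q(t,w)+Q(-t',w).
\end{equation}
The last equation has one solution $t'$, since $\partial_tQ$ is small.

The map $\cR$ is injective, and it is exact symplectic by \eqref{PC}. It is a twist map, because $\partial t'/\partial E=|\tau'|(1+O(\eta))$. The \emph{incoming label} $w^-$ of a state is defined by $E=\cE(-t,w^-)$. It satisfies
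\begin{equation}\label{step}
w^*=w^--fF\sin t+O(f\eta).
\end{equation}
If the remainders are dropped, \eqref{map} and \eqref{step} reduce to the Kepler map with the kick amplitude $F(\mu)$.

\section*{Critical field}

Let $S_K$ be the standard map $t'=t+y$, $y'=y+K\sin t'$. By a circle we mean a simple closed curve that goes around the cylinder. We use three known results.

\begin{itemize}
\item[(A)] For $K=0.9716$, $S_K$ has an analytic invariant circle with golden rotation number that satisfies the hypotheses of the a posteriori KAM theorem of \cite{FHL}. By that theorem, every analytic exact symplectic map close enough to $S_K$ in a complex neighbourhood of this circle has an invariant circle near it. The same is true for $K=0$.
\item[(B)] For $K\ge63/64$, $S_K$ has no invariant circle \cite{MP}.
\item[(C)] (Birkhoff; see \cite{Bi}.) An invariant circle of an area-preserving twist map is a graph. Its Lipschitz constant is bounded in terms of the derivative of the map and the twist. If the forward orbits of all points below one level stay below a second level, there is an invariant circle between the two levels.
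\end{itemize}

\begin{lemma}\label{local}
Let $\bar w\le w_1/2$ satisfy $\tau(\bar w)\in2\pi\mathbb Z$. Put $\Lambda=|\tau'(\bar w)|$, and suppose that $\bar K=fF\Lambda$ is bounded. In the coordinates $t$ and $y=\Lambda(\bar w-w^*)$,
\[
\cR=S_{\bar K}+O(\eta)
\]
for bounded $\re y$ and $|\im t|,|\im y|\le\frac14$, provided $w_1$ is small enough.
\end{lemma}

\begin{proof}
Since $f\Lambda$ is bounded, the equation $E=\cE(t,w)$ has the analytic solution $w=\bar w-(y+O(\eta))/\Lambda$. By \eqref{tau} it lies in the domain of Lemma \ref{half}, and
\[
\tau(w)=\tau(\bar w)+y+O(\eta+\bar w^{3/2}).
\]
Now \eqref{map} gives $t'=t+y+O(\eta)$ modulo $2\pi$, and \eqref{step} gives $y'=y+\bar K\sin t'+O(\eta)$.
\end{proof}

This change of coordinates multiplies the area form by a constant, so it preserves exactness. The admissible levels $\bar w$ are spaced by $O(\bar w^{5/2})$. Put
\[
K(w)=6\pi fF(2w)^{-5/2},\qquad\text{so that}\qquad K(w_0)=6\pi F(\mu)k^{1/3}\epsilon_0 .
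\]

\begin{theorem}
There are $k_0$ and $c>0$, depending only on $\mu_0$, such that for $k\ge k_0$:
\begin{itemize}
\item[(a)] if $K(w_0)\le0.9716$, every trajectory starting on $\Gamma$ stays bounded for all time;
\item[(b)] if $K(w_0)\ge63/64$ and $\epsilon_0\le ck^{2/3}$, a nonempty open subset of $\Gamma$ ionizes.
\end{itemize}
In particular \eqref{main} holds.
\end{theorem}

\begin{proof}
In both cases $f\to0$ as $k\to\infty$. Fix $w_1$ small and take $\bar w$ near $w_1/4$. Then $\bar K\to0$, and Lemma \ref{local} with (A) gives an invariant circle $\Gamma_-$ below $\Gamma$.

(a) Define $w_c\le w_0$ by $K(w_c)=0.9716$, so that $f\asymp w_c^{5/2}$. Take the admissible level $\bar w$ nearest to $w_c-w_c^2$. Then $\bar K\to0.9716$ and $\eta\to0$. By (A) there is an invariant circle on which $E=-\bar w+O(w_c^{5/2})$. It lies above $\Gamma$. The annulus between this circle and $\Gamma_-$ is invariant, and every trajectory in it has $x=O(1/w_c)$.

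(b) We first bring $\Gamma$ to the region of large $K$, and then from there to the continuum.

\emph{Step 1. If $63/64\le K(w_0)\le2000$, some iterate of $\Gamma$ reaches the level $K(-E)=4000$.}

Suppose that this fails for a sequence of parameters with $k\to\infty$. The iterates of the annulus between $\Gamma_-$ and $\Gamma$ then also stay below that level. By (C) there is an invariant graph on which $63/64\le K(-E)\le4000$.

On this graph $t\mapsto t'$ lifts a circle homeomorphism, so $t'-t$ varies by less than $2\pi$. By \eqref{map}, $\tau(w^+)$ varies by at most $2\pi+o(1)$. Hence $y$ is bounded on the graph if we choose $\bar w$ next to one of its points. By Lemma \ref{local} and (C), the graphs are uniformly Lipschitz in $(t,y)$. A subsequence converges to an invariant circle of $S_K$ with $K\ge63/64$. This contradicts (B).

\emph{Step 2. Every steep arc contains a point that ionizes.}

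We call an arc of collision states \emph{steep} if, along it,
\begin{itemize}
\item $t$ varies by at most $2\pi$ and $w^+$ varies by at least $fF/3$;
\item $w^+\ge fF/10$ and $fF|\tau'(w^+)|\ge1500$.
\end{itemize}
On such an arc $\tau(w^+)$ varies by at least $500$. By \eqref{map}, there is a subarc on which $t'$ sweeps exactly one interval $[2\pi l,2\pi(l+1)]$. On this subarc $\tau(w^+)=t'-t+o(1)$ varies by at most $13$, so $w^+$ varies by less than $fF/100$. Let $\hat w$ be its maximum there.

Suppose $\hat w\le0.9fF$. At the image point with $\sin t'=1$, \eqref{step} gives $-3f\le w^*\le-fF/20$. This point ionizes by Lemma \ref{escape}.

Suppose $\hat w>0.9fF$. Take a piece of the image on which $t'-2\pi l$ runs from $\arcsin\frac14$ to $\arcsin\frac34$ and stays between these values. By \eqref{step}, its outgoing label varies by at least $fF/3$ and lies between $fF/10$ and $\hat w-fF/5$. So this piece is again steep, and the maximum of $w^+$ has dropped by at least $fF/5$. After finitely many repetitions the first case occurs.

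\emph{Step 3. Some iterate of $\Gamma$ contains a steep arc or the reflection of one.}

If $K(w_0)\le2000$, take the first iterate that reaches $K=4000$. By exactness it meets $\Gamma$. It therefore contains an arc $\gamma$ that crosses the band $2000\le K(-E)\le4000$, whose width is of order $f^{2/5}\gg f$. If $K(w_0)>2000$, take for $\gamma$ one full turn of $\Gamma$. In both cases $w^\pm\ge fF/10$ and $fF|\tau'(w^\pm)|\ge1500$ on $\gamma$. In the second case this uses $f\le2cw_0$ with $c$ small.

If $t$ varies by less than $2\pi$ on $\gamma$, we are in the first case and $\gamma$ is steep. Otherwise take a subarc on which $t$ sweeps exactly one period. There $w^--w^+=fF\sin t+o(f)$, so one of $w^\pm$ varies by more than $fF/3$. The reflection $(t,E)\to(-t,E)$ exchanges $w^+$ and $w^-$. Hence either the subarc or its reflection is steep.

If the arc itself is steep, Step 2 gives a point of $\Gamma$ that ionizes. If its reflection is steep, Step 2 gives a trajectory through $\Gamma$ that has come from infinity. Since $\Gamma$ is invariant under the reflection, the time-reversed trajectory passes through $\Gamma$ and ionizes. The conditions of Lemma \ref{escape} hold with strict inequalities, so nearby points of $\Gamma$ ionize too.
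\end{proof}

In the original units, \eqref{main} gives
\[
0.01996\le\frac{F(\mu)}{F(0)}\,\frac{n^5\omega^{1/3}}{(Z\alpha)^{11/3}}\,\epsilon_{cr}\le0.02024 .
\]
At fixed $n$ the critical field therefore falls as $k^{-1/3}/F(\mu)$, whereas the estimate of \cite{M} grows as $k^{2/3}$. Up to a factor between $0.987$ and $1.014$, the relativistic critical field is $F(0)/F(\mu)$ times the nonrelativistic one. By Lemma \ref{kick} this ratio exceeds one, and it grows as $1.29\,(Z\alpha\omega)^{1/3}$ for large $\mu$.

\section*{Diffusive ionization}

Let the initial phase be uniformly distributed on $\Gamma$. This is the only source of randomness. Let $t_{ion}$ be the time from the first collision to the last, with $t_{ion}=\infty$ if the trajectory does not ionize. In the original units put
\begin{equation}\label{D}
D=\frac{F(\mu)^2}{8\pi}\,\frac{\epsilon^2n^3}{(Z\alpha\omega)^{4/3}},\qquad t_D=\frac{n^2}{D}.
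\end{equation}
Independent kicks of the form \eqref{step} would make $n$ diffuse with the coefficient $D$.

\begin{theorem}
Let $k\to\infty$ with $\epsilon_0\ge k^{1/2}$ and $\epsilon_0k^{-2/3}\to0$. Then for every $r>0$, uniformly in $\mu\le\mu_0$,
\begin{equation}\label{law}
\operatorname{Prob}\{t_{ion}\le r\,t_D\}\longrightarrow\Big(1+\frac1r\Big)e^{-1/r}.
\end{equation}
In particular, the probability of ionization tends to one.
\end{theorem}

\begin{proof}
We return to the units of \eqref{ham}, in which $t_D=8\pi(2w_0)^{1/2}/(fF)^2$. Put $M=w_0/f$. The hypotheses give $M\to\infty$ and $M\le f^{-1/5}$. Fix a large $L$, on which the constants may now depend.

Only labels $w=O(Lw_0)=O(f^{4/5})$ will occur. For these we may take $\eta=f^{9/20}$, and $1/|\tau'|=O(f^2)$. Put
\[
N=LM^2,\qquad \lambda=f^{3/7},\qquad \delta=M^{-1/8}\ge f^{1/40}.
\]
Then $\eta=o(\lambda)$, $N\lambda\to0$ and $N\eta=o(\delta)$.

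\emph{Step 1. One revolution.}

Consider a curve of collision states parametrized by $t$ over one period. Call it \emph{standard} if there is a function $z(t)=\bar w-fA\sin(t+\beta)$, with $\bar w>0$, such that $w^*=z+O(f\eta)$ and
\[
\frac{dw^+}{dt}=z'+O(f\eta)\qquad\text{wherever } z\ge f\delta/2 .
\]
By \eqref{der}, $\Gamma$ is standard with $z=w_0+fa(t)$. Its amplitude satisfies $F/2\le A\le C$. All later curves will have $A=F$ and $\beta=0$.

Consider the set where $|\cos(t+\beta)|\ge\lambda$ and $f\delta/2\le z\le2Lw_0$. It has boundedly many components. Differentiating \eqref{map} on this set and using \eqref{der}, we get
\begin{equation}\label{exp}
\frac{dt'}{dt}=fA\,|\tau'(w^+)|\,\big(\cos(t+\beta)+O(\eta)\big).
\end{equation}
Cut the set into \emph{cells}, the intervals that $t'$ maps onto some $[2\pi l,2\pi(l+1)]$. By \eqref{exp}, a cell has length $O(f/|\cos(t+\beta)|)$. The incomplete pieces left at the ends of the components have total length $O(f/\lambda)=o(\lambda)$.

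On the image of a cell, \eqref{exp} gives $|dw^-/dt'|\le2/|\tau'|=O(f^2)$. Take as the new $\bar w$ the value of $w^+$ at the midpoint of the cell. Differentiate $\cE(t',w^+)=\cE(-t',w^-)$ and use \eqref{der} and \eqref{step}. This shows that the image is standard, with constants that do not depend on those of the original curve.

On a cell $I$, the ratio of the extreme values of $|dt'/dt|$ is at most $e^{d(I)}$, where
\[
d(I)=C\Big(\frac{\eta}{|\cos(t+\beta)|}+\frac{f}{\cos^2(t+\beta)}\Big)
\]
at any point of $I$. Summing over the cells of one curve gives
\begin{equation}\label{dist}
\sum_I|I|\,d(I)=O\Big(\eta\log\frac1\lambda+\frac f\lambda\Big)=O(\lambda).
\end{equation}
Finally, call $\{z\le-f\delta/2\}$ the \emph{exit set}. It is empty on $\Gamma$. On later curves its points ionize at once, by Lemma \ref{escape}.

\emph{Step 2. Comparison with independent phases.}

Let $U_0,U_1,\dots$ be independent uniform phases. Define a Markov chain of curves, starting from $\Gamma$. If $U_j$ lies in a cell of the current curve, pass to the image of that cell. If it lies in the exit set, stop with success. Otherwise stop with failure.

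A successful itinerary consists of cells $I_0,\dots,I_{m-1}$ and an exit set $X$. Its probability for the chain is $(|X|/2\pi)\prod_j(|I_j|/2\pi)$. Pull $X$ back through the cells. The true probability of following the same itinerary is at least this number times
\[
\prod_je^{-d(I_j)}\ge1-\sum_jd(I_j).
\]
By \eqref{dist}, every set of successful itineraries with $m\le N$ therefore satisfies
\begin{equation}\label{comp}
\operatorname{Prob}_{\rm true}\ge\operatorname{Prob}_{\rm chain}-O(N\lambda).
\end{equation}

\emph{Step 3. The random walk.}

Put $\Sigma_j=M+a(U_0)-F\sum_{i=1}^j\sin U_i$, and let $m$ be the first $j$ with $\Sigma_j\le0$. As long as the chain runs and $j\le N$, the function $z$ of its $j$th curve satisfies
\begin{equation}\label{walk}
z(U_j)=f\big(\Sigma_j+O(N\eta)\big)=f\big(\Sigma_j+o(\delta)\big).
\end{equation}

For $y\ge0$, the expected number of $j<m$ with $\Sigma_j\in[y,y+1]$ is $O(y+1)$. To see this, take a concave $C^1$ function $g$ with $g''=-1$ on $[y-3,y+4]$, constant to the right of this interval and linear to the left. Each visit lowers the expectation of $g(\Sigma_j)$ by $F^2/4$, and no step raises it. The total decrease is at most $\sup g-g(-3)=O(y+1)$.

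A step lands in $(-\delta,\delta)$ with probability $O(\delta^{1/2})$, and only from a point below $4$. By the bound just proved, $|\Sigma_j|\ge\delta$ for all $j\le m$ with probability $1-O(\delta^{1/2})$.

By Donsker's theorem, $M^{-1}\Sigma_{\lfloor2M^2u/F^2\rfloor}$ converges to a Brownian motion $\xi_u$ with $\xi_0=1$. Hence $m\le N$ and $\max_{j\le m}\Sigma_j\le LM$, except with a probability whose upper limit tends to zero as $L\to\infty$. The probability that some $U_j$ with $j\le N$ has $|\cos(U_j+\beta)|<\lambda$, or falls in an incomplete piece, is $O(N\lambda)$.

Outside these exceptional events, \eqref{walk} shows that the chain succeeds exactly at step $m$. By \eqref{tau} and \eqref{map}, every true trajectory with the same itinerary has
\begin{equation}\label{time}
t_{ion}=(1+o(1))\,2\pi(2f)^{-3/2}\sum_{j<m}\Sigma_j^{-3/2}.
\end{equation}
For small $\zeta>0$, the terms with $\delta\le\Sigma_j\le\zeta M$ have total expectation $O(\delta^{-3/2}+(\zeta M)^{1/2})$, again by the bound on visits. Here $\delta^{-3/2}=o(M^{1/2})$. Apply Donsker's theorem to the remaining terms and then let $\zeta\to0$. This gives the convergence in distribution
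\[
\frac{F^2}{2M^{1/2}}\sum_{j<m}\Sigma_j^{-3/2}\ \Longrightarrow\ \Theta=\int_0^{u_0}\xi_u^{-3/2}du,
\]
where $u_0$ is the first zero of $\xi$. So the right side of \eqref{time}, divided by $t_D$, converges to $\Theta/8$.

Each itinerary fixes $t_{ion}$ up to a factor $1+o(1)$. Apply \eqref{comp} to the itineraries whose time is below $rt_D$ and to those whose time is above it, and then let $L\to\infty$. We obtain $t_{ion}/t_D\Rightarrow\Theta/8$ for the true motion.

\emph{Step 4. The law of $\Theta$.}

The function $\Phi(y,r)=(1+8\sqrt y/r)\,e^{-8\sqrt y/r}$ satisfies
\[
\partial_r\Phi=\tfrac12y^{3/2}\partial_y^2\Phi,\qquad \Phi(0,r)=1,\qquad \Phi(y,0+)=0 .
\]
By It\^o's formula, $\Phi\big(\xi_u,\,r-\int_0^u\xi^{-3/2}\big)$ is a bounded martingale until one of its arguments vanishes. Its final value is $1$ if $\Theta<r$ and $0$ if $\Theta>r$. Since $\Phi$ is continuous in $r$, it follows that $\operatorname{Prob}\{\Theta\le r\}=\Phi(1,r)$. Replacing $r$ by $8r$ gives \eqref{law}.
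\end{proof}

The distribution in \eqref{law} is the one known from the diffusion equation for comets \cite{Ya}. Here it is derived from the deterministic motion. Its mean is $t_D$. By \eqref{D} and Lemma \ref{kick}, for every fixed $\mu>0$ the relativistic ionization time exceeds the nonrelativistic one by the factor
\[
\frac{F(0)^2}{F(\mu)^2}>1,
\]
which equals $1+\frac{4}{3\sqrt3}Z\alpha\omega+o(Z\alpha\omega)$ for small $Z\alpha\omega$. At high frequency the relativistic correction thus has the opposite sign to that found in \cite{M}, and it is governed by $Z\alpha\omega$ rather than by $(Z\alpha/n)^2$.

\section*{Conclusion}

We have determined the high-frequency critical field of the one-dimensional relativistic atom to within $1.32\%$, and the limit distribution of its ionization time in strong fields. Both results hold for the exact classical equations and include the nonrelativistic atom. The remaining gap in \eqref{main} is the gap between the results (A) and (B) for the standard map.

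The constant $k_0$ is not explicit. Theorem 2 does not cover weaker fields, $\epsilon_0<k^{1/2}$, where the phases would have to be controlled over many more revolutions. In the three-dimensional atom our results apply only to the trajectories along the field axis. The threshold for general orbits, also estimated in \cite{M}, remains open, and quantum effects have not been considered.

\end{document}
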